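\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Local geodesics in virtually free groups, by counting peaks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gilman, Hermiller, Holt and Rees showed that a finitely generated group is
virtually free exactly when, for some finite generating set and some $k$,
its $k$-local geodesics are geodesic. We give a short proof, with $k=2$,
in which word length is found by counting the peaks of a path in a tree.
\end{abstract}

\begin{center}
{\bf Keywords:} Virtually free group; local geodesic; group acting on a tree.

{\bf Mathematics Subject Classification:} 20E08; Secondary 20F65, 20F10.
\end{center}

\section{Introduction}
The virtually free groups are those in which some subgroup of finite index
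is free. Gilman, Hermiller, Holt and Rees~\cite{GHHR} found that, among
finitely generated groups, they are the ones in which geodesics can be
recognised locally. This note gives a simpler proof of their theorem.

All generating sets will be finite and inverse-closed. Given a generating set
$X$ of a group $G$, we write $l(w)$ for the number of letters in a word $w$
over $X$, and $l_G(g)$ for the least length of a word representing $g \in G$.
We also write $l_G(w)$ when $w$ represents $g$. The word $w$ is
{\em geodesic} when $l(w)=l_G(w)$. It is a {\em $k$-local geodesic} when its
subwords of length at most $k$ are all geodesic.

A {\em length-reducing rule} is a pair of words $u \to v$ with $u =_G v$ and
$l(v)<l(u)$. To apply it to a word is to replace a subword $u$ by $v$.

The group $G$ is {\em $k$-locally excluding} over $X$ if its geodesics are
exactly the words with no subword in some set $F$ of words of length at most
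$k$. The members of such a set $F$ are non-geodesic, so we may as well take
$F$ to consist of all non-geodesic words of length at most $k$. The condition
therefore says just that $k$-local geodesics are geodesic.

\begin{theorem}[\cite{GHHR}]\label{main}
For a finitely generated group $G$, the following conditions are equivalent.
\begin{enumerate}
\item[(i)] $G$ is virtually free.
\item[(ii)] Over some generating set of $G$, there are finitely many
length-reducing rules that suffice to rewrite every word as a geodesic.
\item[(iii)] Over some generating set of $G$, and for some $k$, all $k$-local
geodesics are geodesic; equivalently, $G$ is $k$-locally excluding.
\end{enumerate}
When these conditions hold, one can take $k=2$ in {\rm (iii)}.
\end{theorem}

Most of the work lies in passing from (i) to (iii). In~\cite{GHHR} the group
is assembled by amalgamated products and HNN extensions, and each operation is
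shown by a normal form analysis to preserve (iii), with $k$ replaced by
$3k-2$. A second route, which already gives $k=2$, is taken by Diekert, Duncan
and Miasnikov~\cite{DDM}; see also Diekert and Wei\ss~\cite{DW}. It combines
Rimlinger's construction of a finite pregroup with universal group
$G$~\cite{Rimlinger} with Stallings' theorem on reduced words in a
pregroup~\cite{Stallings}, or a version of that theorem for rewriting systems.

The proof below needs no normal forms, no pregroups and no induction on a
graph of groups. We let $G$ act on a tree, define the height of a vertex to be
its distance from a fixed orbit, and take as generators the elements whose
paths have at most one peak. Cancellation cannot create peaks, and in a
$2$-local geodesic it cannot destroy them. So such a word has as many peaks as
letters, and no shorter word can represent the same element.

The generating set is akin to Rimlinger's pregroup, which is also specified by
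finitely many paths in a graph of groups; for connections between pregroups
and length functions see Hoare~\cite{Hoare}. The idea that the middle of each
factor survives cancellation is Nielsen's
\cite[Chapter I, Section 2]{LyndonSchupp}. Our contribution is the count of
peaks. For the converse we keep the pushdown automaton of~\cite{GHHR}, and
only shorten the proof that it works. Like~\cite{GHHR}, we quote the theorem
of Muller and Schupp and that of Karrass, Pietrowski and Solitar. Each is
stated where it is used, and we rely on no other result cited above.

\section{Proof of Theorem~\ref{main}}
We first dispose of the equivalence of (ii) and (iii), arguing as
in~\cite{GHHR}. If the rules in (ii) have left hand sides of length at most
$k$, then none of them applies to a $k$-local geodesic, which must therefore
be geodesic already. If (iii) holds, then every non-geodesic word can be
shortened by one of the finitely many length-reducing rules $u \to v$ with
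$l(u) \le k$, and these rules satisfy (ii).

To get from (ii) to (i), we show that a geodesic can be updated by changing
only its last few letters.

\begin{lemma}\label{update}
Suppose that {\rm (ii)} holds over $X$, with left hand sides of length at most
$k$. Let $w=uv$ be a geodesic, where $l(v)=\min\{2k,l(w)\}$. If $x \in X$ and
$z$ is a geodesic representing $vx$, then $uz$ is geodesic.
\end{lemma}
\begin{proof}
Since $l_G(wx) \ge l(wx)-2$, the rules take $wx$ to a geodesic in at most two
steps. A left hand side cannot lie inside a geodesic prefix of the word being
rewritten, so one step disturbs at most the last $k$ letters of such a prefix.
Apply this to the prefix $w$, and then to what is left of it. We see that $u$
is never disturbed. The resulting geodesic is thus $uz'$ with $z' =_G vx$, and
$l(z) \le l(z')$.
\end{proof}

\begin{proposition}\label{converse}
A group satisfying {\rm (ii)} is virtually free.
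\end{proposition}
\begin{proof}
The theorem of Muller and Schupp~\cite{MullerSchupp}, as completed by
Dunwoody~\cite{Dunwoody}, says that a finitely generated group is virtually
free if some pushdown automaton accepts exactly the words that represent its
identity.

Our automaton begins with an empty stack. On reading $x$, it removes the word
$v$ formed by the top $2k$ letters of the stack (all of them, if there are
fewer), and puts back a geodesic for $vx$, looked up in a finite table. By
Lemma~\ref{update}, the stack always holds a geodesic equal in $G$ to the input
read so far. The automaton accepts if the stack is empty at the end, and this
happens exactly when the input represents the identity.
\end{proof}

We turn to the proof that (i) implies (iii) with $k=2$. By the theorem of
Karrass, Pietrowski and Solitar (\cite{KPS}, or \cite[Theorem 7.3]{ScottWall}),
a finitely generated virtually free group $G$ is the fundamental group of a
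finite graph of finite groups. In other words \cite[Chapter I]{Serre}, $G$ acts
on a locally finite tree $T$ with finite vertex stabilisers and finitely many
orbits of vertices.

Choose a vertex $o$, and then subdivide each edge of $T$ in two. The
{\em height} of a vertex of the subdivided tree is its distance from the orbit
$Go$. Height is $G$-invariant, and so it is bounded. It is even at the old
vertices and odd at the new ones, so the heights of neighbours differ by
exactly one.

The {\em profile} of an edge path is the word in $U$ and $D$ that records
whether each step goes up or down. A {\em peak} is an occurrence of $UD$ in the
profile. Call a path {\em grounded} if both its ends lie in $Go$. The profile
of a non-trivial grounded path starts with $U$ and ends with $D$, so its peaks
correspond to its maximal blocks of $U$'s. Removing a backtrack deletes two
letters from the profile, and deleting letters cannot increase the number of
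these blocks. Writing $[a,b]$ for the path without backtracking from $a$ to
$b$, we conclude that
\begin{equation}\label{tighten}
\text{a grounded path from $a$ to $b$ has at least as many peaks as $[a,b]$.}
\end{equation}

For $g \in G$, let $p(g)$ be the number of peaks of $[o,go]$, or equally of any
translate $[fo,fgo]$. Reversing a path preserves its number of peaks, so
$p(g^{-1})=p(g)$. Applying \eqref{tighten} to $[o,fo]$ followed by $[fo,fgo]$
gives
\begin{equation}\label{subadd}
p(fg) \le p(f)+p(g).
\end{equation}
We put
\[ X=\{\, g \in G \mid g \ne 1,\ p(g) \le 1 \,\}. \]
(For instance, if $G=A*_C B$ acts on its usual tree and $A$ is the stabiliser
of $o$, then $X=ABA \setminus \{1\}$.)

Words of length at most one are geodesic if they are $2$-locally geodesic.
For longer words, the same conclusion follows at once from the next two
lemmas, and this will finish the proof of Theorem~\ref{main}.

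\begin{lemma}\label{generate}
The set $X$ is a finite inverse-closed generating set of $G$, and
$p(g) \le l_G(g)$ for all $g \in G$.
\end{lemma}

\begin{lemma}\label{survive}
If $x_1 \cdots x_n$ is a $2$-local geodesic over $X$ with $n \ge 2$, then
$p(x_1 \cdots x_n)=n$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{generate}]
For $x \in X$, the profile of $[o,xo]$ is $U^aD^a$, where $a \ge 0$ is at most
the greatest height. Since $T$ is locally finite and the stabiliser of $o$ is
finite, $X$ is finite. It is inverse-closed because $p(g^{-1})=p(g)$.

Suppose that $g \notin X \cup \{1\}$, and let $m=p(g) \ge 2$. At each of the
$m-1$ vertices where $[o,go]$ turns from going down to going up, insert a
detour along a shortest path to $Go$ and back. Such a detour has profile
$D^jU^j$ for some $j \ge 0$. So the new path is made up of $m$ grounded paths
with one peak each, say from $g_{i-1}o$ to $g_io$ for $1 \le i \le m$, where
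$g_0=1$ and $g_m=g$. By \eqref{tighten}, each $g_{i-1}^{-1}g_i$ lies in
$X \cup \{1\}$, and the product of these elements is $g$. Thus $X$ generates
$G$. The inequality $p(g) \le l_G(g)$ follows from \eqref{subadd}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{survive}]
Put $g_0=1$, $g_i=x_1 \cdots x_i$ and $\sigma_i=[g_{i-1}o,g_io]$. For
$1 \le i<n$ the word $x_ix_{i+1}$ is geodesic, so it does not represent an
element of $X \cup \{1\}$. Hence $p(x_ix_{i+1}) \ge 2$. By \eqref{subadd},
every $\sigma_i$ then has exactly one peak, and so has profile $U^{a_i}D^{a_i}$
with $a_i \ge 1$.

The path $[g_{i-1}o,g_{i+1}o]$ is obtained from $\sigma_i\sigma_{i+1}$ by
cancelling the last $c_i$ edges of $\sigma_i$ against the first $c_i$ edges of
$\sigma_{i+1}$, for some $c_i \ge 0$. If $c_i \ge a_i$, this removes every $D$
of $\sigma_i$. If $c_i \ge a_{i+1}$, it removes every $U$ of $\sigma_{i+1}$.
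In either event the remaining profile has the form $U^rD^s$, contrary to
$p(x_ix_{i+1}) \ge 2$. Therefore $c_i<\min\{a_i,a_{i+1}\}$.

Now make the cancellations at all the junctions together, and set
$c_0=c_n=0$. What remains of $\sigma_i$ is a path $\tau_i$ with profile
\[ U^{\,a_i-c_{i-1}}D^{\,a_i-c_i}, \]
in which both exponents are positive. Each $\tau_i\tau_{i+1}$ is a subpath of
$[g_{i-1}o,g_{i+1}o]$, and no $\tau_i$ is trivial, so $\tau_1 \cdots \tau_n$
has no backtracking. It is therefore the path $[o,g_no]$, and it has $n$ peaks.
\end{proof}

\end{document}
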